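\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\der{\partial}
\def\G{\Gamma}
\def\L{\Lambda}
\def\D{\Delta}
\def\e{\varepsilon}
\def\OO{{\cal O}}
\def\CA{{\cal A}}
\def\CB{{\cal B}}
\def\CD{{\cal D}}
\def\CF{{\cal F}}
\def\CL{{\cal L}}
\def\CM{{\cal M}}
\def\CT{{\cal T}}
\def\Aut{{\rm Aut}}
\def\Spec{{\rm Spec}\,}
\def\ad{{\rm ad}\,}
\def\gr{{\rm gr}\,}
\def\ord{{\rm ord}\,}

\begin{document}

\title{Berest's Conjecture for the Weyl Algebra\\ (the Generic Curve Problem)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two commuting elements of the first Weyl algebra $A_1$ satisfy the
equation of an algebraic curve, and $\Aut (A_1)$ acts on the solutions
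of this equation. Berest conjectured that a generic curve of genus
$>1$ gives only finitely many orbits. Davletshina and Mironov refuted
this in genus $2$. In higher genus, infinitely many orbits had been
found for special hyperelliptic curves.

We prove that the general curve of genus $3$, $4$ or $5$ gives a
continuum of orbits. We also prove that in every genus there is a
Brill--Noether general curve with infinitely many orbits. In
particular, the spectral curves of centralizers in $A_1$ have unbounded
gonality. The proofs attach a maximal commutative subalgebra of $A_1$
to a Du Val curve by a division with remainder, and they control it by
comparing leading terms of commutators.
\end{abstract}

\section{Introduction}

Throughout, the ground field is $\C$, and $A_1=\C [x][\der ]$,
$\der =d/dx$, is the first Weyl algebra. By a theorem of Amitsur
\cite{Ami}, the centralizer of a non-scalar element $L\in A_1$ is
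commutative and is a finite $\C [L]$-module. It is therefore the
coordinate ring of an affine curve, the {\em spectral curve}. The
greatest common divisor of the orders of its elements is its {\em rank}.

Dixmier \cite{Dix} found a centralizer of rank $2$ whose curve is
elliptic. Mironov \cite{Mir} found examples of rank $2$ in every genus,
and Mokhov \cite{Mok} extended them to all ranks $>1$. The curves in
these examples are hyperelliptic. In rank $1$ the genus is zero
\cite{ML}. Apart from trigonal curves of genus $3$ \cite{Ivl}, we know
of no earlier explicit commuting operators of rank $>1$ with a smooth
non-hyperelliptic curve, with or without polynomial coefficients.

For $f\in \C [t_1,t_2]$, the group $\Aut (A_1)$ acts on the commuting
non-scalar pairs $L,M\in A_1$ with $f(L,M)=0$.

{\bf Berest's conjecture} (see \cite{MZ}): {\em for a generic curve
$f=0$ of genus $g$, the set of orbits is infinite if $g=1$ and finite if
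$g>1$.}

One reason for interest is that a single equation with a finite
non-empty set of orbits would solve Dixmier's first problem
\cite{MZ,GZ}. Mironov and Zheglov \cite{MZ} proved the statement for
$g=1$. They also gave special hyperelliptic curves of every genus with
infinitely many orbits. Davletshina and Mironov \cite{DM} showed that
the generic curve of genus $2$ has infinitely many orbits. To our
knowledge the conjecture has remained open for the general curve of
every genus $g\geq 3$.

{\sc Definition}. Let $\G$ be a smooth projective curve with a point
$\infty$. A {\bf realization} of $(\G ,\infty )$ is a maximal
commutative subalgebra of $A_1$ isomorphic to
$\OO (\G \backslash \infty )$.

Choose two elements of $\OO (\G \backslash \infty )$ that generate the
field $\C (\G )$, and let $f$ be their relation. Every realization
gives a solution of $f=0$, and is the centralizer of this solution. So
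realizations in different orbits give solutions in different orbits.

\begin{theorem}\label{Main}
Let $2\leq g\leq 5$. The general curve $\G$ of genus $g$ has a point
$\infty$ such that the realizations of $(\G ,\infty )$ form a continuum
of $\Aut (A_1)$-orbits. For $g\leq 4$ this holds for the general pointed
curve. Thus Berest's conjecture is false for $g=3,4,5$.
\end{theorem}

Here `general' refers to a dense open subset of the moduli space
$\CM_g$ or $\CM_{g,1}$. Recall that a curve of genus $g$ is {\em
Brill--Noether general} if it has no linear series $g^r_d$ with
$g<(r+1)(g-d+r)$.

\begin{theorem}\label{BN}
For every $g\geq 2$ there is a Brill--Noether general curve $\G$ of
genus $g$, with a point $\infty$, whose realizations of rank $2$ form
infinitely many $\Aut (A_1)$-orbits.
\end{theorem}

\begin{corollary}
For every $g\geq 2$, some centralizer in $A_1$ has a smooth spectral
curve of genus $g$ and of the largest possible gonality
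$\lfloor (g+3)/2\rfloor$. $\Box$
\end{corollary}

We do not decide the conjecture for the general curve of genus
$g\geq 6$. We do not know whether that curve has any realization.

A few steps have counterparts in Bavula's solution of Dixmier's sixth problem
\cite{Bav}. He compares leading terms of commutators in a filtered
algebra. This shows that certain inner derivations have no nonzero
eigenvalue, since iterating the eigenvalue equation would violate a
degree bound. It also determines centralizers, whose elements are
recognized by their leading terms. We use the second argument in
Proposition \ref{pencil} and Theorem \ref{transfer}, and steps in
Proposition \ref{E8triple} and Lemma \ref{exponents} loosely resemble
the first.

The plan is as follows. Dixmier's example depends on a parameter
$\alpha$. If $\alpha$ is treated as a central variable, the example
becomes a homomorphism from the coordinate ring of a {\em surface} to
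$A_1[\alpha ]$. Section \ref{triples} constructs such homomorphisms in
general. The surface carries curves of every genus (Section \ref{DV})
whose equations are sent to polynomials of {\em degree one} in
$\alpha$. Division by such a polynomial eliminates $\alpha$ and gives a
realization (Section \ref{division}). Sections \ref{Mathieu} and
\ref{E8} apply this to two families of surfaces.

Several ingredients are borrowed. Du Val curves were shown to be
Brill--Noether general, on general surfaces, by Arbarello, Bruno, Farkas
and Sacc\`a \cite{ABFS}; see also \cite{FT}. Our surfaces are special,
so we give a separate argument. The use of Chebyshev polynomials in
Section \ref{Mathieu} is due to Mokhov, Mironov and Zheglov
\cite{Mok,MZ}. The algebra of Section \ref{E8} is a spherical Cherednik
algebra on $\PP^1$ \cite{Eti} and a deformation of the Kleinian
singularity $E_8$ \cite{CBH}; we prove what we need about it. The
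construction was suggested by the Fourier--Mukai transforms for
Painlev\'e surfaces of Arinkin \cite{Ari} and Rains \cite{Rai}, which
are not used in the proofs.

\section{Weierstrass Triples and Pencils of Commuting
Elements}\label{triples}

Let $\L$ be a polynomial algebra over $\C$, one of whose variables is
called $\eta$. The exponent $\e$ always takes the values $0,1$.

{\sc Definition}. Elements $H,U,V$ of a $\L$-algebra $\CA$ form a {\bf
Weierstrass triple} if the monomials $U^iV^\e H^j$ are a $\L$-basis of
$\CA$ and
\begin{equation}\label{W}
[H,U]=2\eta V,\quad [H,V]=\eta (3U^2+G(H)),\quad
[U,V]\in \eta \CA_4,\quad V^2-U^3\in \CA_5 .
\end{equation}
Here $G$ is a polynomial over $\L$ of degree $\leq 3$, and $\CA_k$ is
the span of the basis monomials with $2i+3\e +j\leq k$.

Let $\alpha$ be a central variable. In $\CA [\alpha ,\eta^{-1}]$ put
$$\ell =\eta^{-1}(\alpha -H),\qquad Q_0=\ell^2-2U,\qquad
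P_0=\ell^3-\tfrac32 (\ell U+U\ell ).$$
These are the expressions that occur in Dixmier's example and in the
theory of the Lam\'e operator.

\begin{lemma}\label{Lame}
The elements $Q_0$ and $P_0$ commute, and, with $G=G(H)$,
\begin{equation}\label{PQ}
P_0^2-Q_0^3=GQ_0+[V,U]\ell +V^2-U^3-UG.
\end{equation}
\end{lemma}

{\it Proof}. We have $[\ell ,U]=-2V$, $[\ell ,V]=-3U^2-G$ and
$[\ell ,G]=0$. Hence $[\ell ,[\ell ,V]]=6(UV+VU)$, and
\begin{eqnarray*}
[Q_0,P_0]&=&3(\ell^2V+2\ell V\ell +V\ell^2)
-4(\ell^2V+\ell V\ell +V\ell^2)+6(UV+VU)\\
&=&-[\ell ,[\ell ,V]]+6(UV+VU)=0.
\end{eqnarray*}
Next, $P_0=\ell Q_0-U\ell -V$. Using $\ell^2=Q_0+2U$ we get
$\ell P_0=Q_0^2+UQ_0+U^2+G+V\ell$. Substituting these two expressions
in $P_0^2=(\ell P_0)Q_0-U(\ell P_0)-VP_0$ gives (\ref{PQ}). $\Box$

\begin{proposition}\label{pencil}
There are polynomials $c_1,c_2,c_3,g_2,g_3\in \L [\alpha ]$ of degrees
at most $1,0,2,3,5$ respectively, such that the commuting elements
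$Q=Q_0+c_1$ and $P=P_0+c_2Q_0+c_3$ satisfy
$$P^2=Q^3+g_2(\alpha )Q+g_3(\alpha ).$$
Moreover, $V^2\equiv U^3+g_2(H)U+g_3(H)$ modulo $\eta \CA$.
\end{proposition}

{\it Proof}. The monomials $\alpha^mU^iV^\e \ell^j$ are linearly
independent over $\L$. Give them the weight $m+2i+3\e +j$. Let $\CA'_k$
be the span of those of weight $\leq k$, and let $\CA'=\cup_k\CA'_k$.
Since $H=\alpha -\eta \ell$, we have $\CA_k\subseteq \CA'_k$. Up to
terms of smaller weight, the relations (\ref{W}) read
$$[\ell ,U]=-2V,\qquad [\ell ,V]=-3U^2,\qquad [U,V]=0,\qquad V^2=U^3.$$
They allow us to reorder any product, by induction on its weight and
then on the number of factors $\ell$. So $\CA'$ is a filtered algebra.
The map $\ell \mapsto \der_z$, $U\mapsto z^{-2}$, $V\mapsto z^{-3}$
embeds $\gr \CA'$ in $\L [\alpha ][z^{\pm 1}][\der_z]$.

We claim that an element of $\CA'_k$ commuting with $Q_0$ is a
$\L$-combination of the elements $\alpha^mQ_0^iP_0^\e$ with
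$m+2i+3\e \leq k$. Each coefficient of a power of $\alpha$ in its
leading form is a homogeneous operator, say of weight $n$, commuting
with $\der_z^2-2z^{-2}$. The leading coefficient of such an operator is
independent of $z$. Hence the operator is $c\,\der_z^n+\cdots$ and is
determined by $c\in \L$. For $n=1$ we must have $c=0$. Every other $n$
has the form $2i+3\e$, and then the operator is the leading form of
$c\,Q_0^iP_0^\e$. The claim follows by induction on $k$.

By (\ref{PQ}), $P_0^2-Q_0^3\in \CA'_5$. The claim gives a relation
$$P_0^2+a_1Q_0P_0+a_3P_0=Q_0^3+a_2Q_0^2+a_4Q_0+a_6,$$
where $a_1,a_2,a_3,a_4,a_6\in \L [\alpha ]$ have degrees at most
$0,1,2,3,5$. Completing the square and the cube gives the first
statement.

Write $V^2-U^3-UG(H)=\sum U^iV^\e n_{i\e}(H)$. Modulo $\eta \CA'$ the
right side of (\ref{PQ}) is
$G(\alpha )Q_0+\sum U^iV^\e n_{i\e}(\alpha )$. Now $Q_0^iP_0^\e$ is
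$\ell^{2i+3\e}$ plus terms of lower degree in $\ell$. Comparing powers
of $\ell$, we find that modulo $\eta$
$$a_1\equiv a_2\equiv a_3\equiv 0,\qquad a_4\equiv G,\qquad
a_6\equiv n_{00},$$
and that all other $n_{i\e}$ vanish modulo $\eta$. This is the second
statement. $\Box$

\section{Du Val Curves and Their Moduli}\label{DV}

This section is commutative. Let $\CT$ be the affine space of data
$(g_2,g_3,\eta )$, where $g_2,g_3\in \C [\alpha ]$ have degrees at most
$3,5$ and $\eta \in \C$. To such data we attach the algebra
$$R=\C [\alpha ,q,p]/(p^2-q^3-g_2(\alpha )q-g_3(\alpha ))$$
and the closure $S$ of $\Spec R$ in the weighted projective space
$\PP (1,1,2,3)$, with coordinates $(\alpha_0:\alpha_1:q:p)$ and
$\alpha =\alpha_1/\alpha_0$. The span $R_k$ of the monomials
$\alpha^iq^jp^\e$ with $i+2j+3\e \leq k$ is the space of sections of
$\OO_S(k)$.

The curve $\D =\{ \alpha_0=0\}$ is the cuspidal cubic $p^2=q^3$. Its
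smooth points are $o_\mu =(0:\mu :1:1)$, $\mu \in \C$, and $S$ is smooth
at them. Near $o_0$ the functions $z=q/p$ and $y=\alpha z$ are local
coordinates on $S$, and $o_\mu$ is the point $z=0$, $y=\mu$. Let
$\widetilde S$ be the blow-up of $S$ at $o_\eta$, with exceptional curve
$s$, and let $\widetilde \D$ be the strict transform of $\D$.

{\sc Definition}. Fix $g\geq 2$. Let $\CL$ be the space of sections
$F\in R_g$ that vanish to order at least $g-1$ at $o_\eta$. For
$0\neq F\in \CL$, the {\bf Du Val curve} $\G_F\subset \widetilde S$ is
the total transform of $\{ F=0\}$ minus $(g-1)s$.

Let $F_{top}$ be the part of $F$ of weighted degree $g$, and suppose
that it is nonzero. The restriction of $F$ to $\D$ is the binary form
$F_{top}(\alpha ,l^2,l^3)$. This form is divisible by
$(\alpha -\eta l)^{g-1}$ and has no term $\alpha^{g-1}l$. Therefore
\begin{equation}\label{top}
F_{top}(\alpha ,l^2,l^3)=c\,(\alpha -\eta l)^{g-1}
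(\alpha +(g-1)\eta l),\qquad c\neq 0.
\end{equation}
So $\G_F$ meets $\widetilde \D$ transversally at a single point
$\infty$, which lies over $o_{(1-g)\eta}$.

Suppose that $\eta =0$. Near $o_0$ the section $F$ is represented by the
function $z^gF$, and $z^g\alpha^iq^jp^\e$ is a unit multiple of
$y^iz^{g-i-2j-3\e}$. It follows that $\CL$ consists of the polynomials
in $\alpha$ of degree $\leq g$, and that all its elements vanish to
order at least $g$. We have $\dim R_g=g+1+\binom g2$, and $\CL$ is
defined by $\binom g2$ linear conditions. Thus these conditions are
independent for $\eta =0$. Over a neighbourhood of $\{ \eta =0\}$ in
$\CT$ the spaces $\CL$ form a vector bundle of rank $g+1$.

Let $\CB_0$ be the set of points of this bundle at which $\eta =0$ and
$F=\Phi (\alpha )$, where $\Phi$ has $g$ distinct roots $\lambda_i$ and
the cubics $E_i=\{ \alpha =\lambda_i\}$ are smooth. Let $\CB$ be a
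Zariski open subset of the bundle on which $F_{top}\neq 0$, with
$\CB \cap \{ \eta =0\} =\CB_0$. It is smooth and irreducible, and the
curves $\G_F$ form a flat proper family over it.

\begin{lemma}\label{flag}
\begin{enumerate}
\item Over $\CB_0$, the curve $\G_F$ is the line $s$, with coordinate
$t=\alpha$ and marked point $t=\infty$, together with the elliptic tails
$E_i$ attached at $t=\lambda_i$. The first order deformation in the
direction $\der /\der \eta$ has at each node the smoothing parameter
$-\der_z\otimes \der_t$.
\item After shrinking $\CB$ around $\CB_0$, all the curves $\G_F$ with
$\eta \neq 0$ are smooth, connected and Brill--Noether general, of genus
$g$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Take a path $F=\Phi +\eta F_1+O(\eta^2)$ in $\CB$ with
$g_2,g_3$ fixed. Put $\Phi^h(y,z)=z^g\Phi (y/z)$ and $y=\eta +y'$. Each
coefficient of $z^gF$, as a series in $\eta$, vanishes to order
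$\geq g-1$ at $y'=z=0$. The coefficient of $\eta$ is
$\der_y\Phi^h+z^gF_1$, evaluated at $(y',z)$. So $z^gF_1$ vanishes to
order $\geq g-1$ at $o_0$, and hence to order $\geq g$, as we saw above.
Substitute $y'=zt$ and divide by $z^{g-1}$. The equation of $\G_F$
becomes
$$z\Phi (t)+\eta (\Phi'(t)+O(z))+O(\eta^2)=0.$$
This gives both assertions. The node $z=0$, $t=\lambda_i$ is smoothed to
first order as $z(t-\lambda_i)=-\eta$.

2. By statement 1, the locus in $\CB$ where a given node persists is,
locally, exactly $\CB_0$. So the nearby curves with $\eta \neq 0$ are
smooth and connected of genus $g$. Eisenbud and Harris \cite{EH} proved
that a smooth rational curve with $g$ smooth elliptic tails is not a
limit of smooth curves carrying a $g^r_d$ with $g<(r+1)(g-d+r)$. Only
finitely many pairs $(r,d)$ have to be considered. $\Box$

\begin{proposition}\label{dominant}
The curves $(\G_F,\infty )$ with $\eta \neq 0$ dominate $\CM_{g,1}$ for
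$g\leq 4$. For $g=5$ the curves $\G_F$ dominate $\CM_5$.
\end{proposition}

{\it Proof}. Consider the stack $\overline{\CM}_{g,1}$ if $g\leq 4$ and
the stack $\overline{\CM}_5$ if $g=5$. Let $N$ be the stratum of smooth
rational curves with $g$ smooth elliptic tails. Its normal space is the
sum, over the nodes, of the tensor products of the tangent lines to the
two branches. By Lemma \ref{flag}, the classifying map induces a map
from the normal bundle of $\CB_0$ to that of $N$. It is enough to show
that this map is dominant. Indeed, if $\CB$ were mapped into a proper
closed substack $Z$, the image would lie in the normal cone of $Z\cap N$
in $Z$, whose dimension is $\dim Z$.

Take a general normal vector to $N$. Choose a coordinate $t$ on the
rational component, with its pole at the marked point if $g\leq 4$. Let
the nodes be at $t=\lambda_i$, and write the components of the vector as
$v_i\otimes \der_t$. The $i$-th tail has a unique Weierstrass form
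$p^2=q^3+a_iq+c_i$ in which $v_i=-\der_z$, where $z=q/p$. By Lemma
\ref{flag}, the vector is in the image if there are polynomials
$g_2,g_3$ of degrees at most $3,5$ with
$$g_2(\lambda_i)=a_i,\qquad g_3(\lambda_i)=c_i,\qquad 1\leq i\leq g.$$
For $g\leq 4$ they exist by interpolation.

For $g=5$ the polynomial $g_3$ always exists, and we are free to change
the coordinate. Replacing $t$ by $t'=1/(t-\kappa )$ multiplies $a_i$ by
$(dt'/dt)^4=(\lambda_i-\kappa )^{-8}$. So $g_2$ exists in the new
coordinate if and only if the numbers $a_i(\lambda_i-\kappa )^{-5}$ are
the values at the $\lambda_i$ of a polynomial of degree $\leq 3$, that
is,
$$\sum_{i=1}^5\frac{a_i}{(\lambda_i-\kappa )^5
\prod_{k\neq i}(\lambda_i-\lambda_k)}=0.$$
For general $a_i$ the left side is a rational function of $\kappa$ of
degree $25$, with poles at the $\lambda_i$ and a zero of order $5$ at
infinity. So it has a finite zero different from the $\lambda_i$. $\Box$

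Call the data $(g_2,g_3,\eta )$ {\em normalized} if $\eta =1$ and
$g_3=\alpha^5+O(\alpha^3)$. The change of coordinates
\begin{equation}\label{change}
(\alpha ,q,p)\mapsto (\mu \alpha +\nu ,\, \kappa^2q,\, \kappa^3p)
\end{equation}
multiplies $\eta$ by $\mu /\kappa$ and the coefficient of $\alpha^5$ in
$g_3$ by $\kappa^6/\mu^5$. So any data with $\eta \neq 0$ and
$\deg g_3=5$ can be normalized.

\begin{lemma}\label{many}
Let $g\leq 5$. For a general point of $\CB$, the pointed curve
$(\G_F,\infty )$ is a Du Val curve for a continuum of different
normalized data.
\end{lemma}

{\it Proof}. For $c\in \C$ let $S_c\subset \PP (1,1,2,3)$ be the surface
$p^2=q^3+g_2q+g_3+cF$. Since $F\in R_5$, it contains the same curve $\D$
as $S$. The subscheme $\{ F=0\}$ is also the same on $S_c$ as on $S$. It
has multiplicity $g-1$ at $o_\eta$, and $\G_F$ is its blow-up at this
point. Completing the square and the cube fixes $\D$ pointwise and
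brings $S_c$ to the standard form, with data $(g_2^c,g_3^c,\eta )$. So
$(\G_F,\infty )$ is a Du Val curve for all these data. For all but
finitely many $c$ they can be normalized.

Let $\beta ,\beta'$ be two roots of $g_2^c$. The ratio
$g_3^c(\beta )/g_3^c(\beta')$ is not affected by (\ref{change}). On
$\CB_0$ we have $g_2^c=g_2$ and $g_3^c=g_3+c\,\Phi$. Hence the
derivative of the ratio with respect to $c$ at $c=0$ is nonzero at a
general point of $\CB_0$. It is then nonzero at a general point of
$\CB$, and the ratio takes a continuum of values. $\Box$

\section{Coordinate Rings of Du Val Curves Are Centralizers in the Weyl
Algebra}\label{division}

In this section we fix a Weierstrass triple and a homomorphism
$\CA \to A_1$ that sends $\L$ to $\C$ and $\eta$ to a nonzero number.
Images are denoted by the same letters. Proposition \ref{pencil} gives
data $(g_2,g_3,\eta )\in \CT$ and a homomorphism
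$$\varphi :R\to A[\alpha ],\qquad \alpha \mapsto \alpha ,\quad
q\mapsto Q,\quad p\mapsto P,$$
where $A\subseteq A_1$ is the subalgebra generated by $H$ and $U$.

{\sc Definition}. Let $\deg$ be the degree function of an
$\mathbb N$-filtration of $A_1$ whose associated graded algebra is a
commutative domain. We call it {\bf admissible} if $\deg H>0$ and
$\deg U<2\deg H$.

Leading terms are marked by a bar. For the filtration by order, the
leading term is the {\em symbol}, an element of $\C [x,\xi ]$.

\begin{theorem}\label{transfer}
Suppose that the order is an admissible degree function, and let
$\G =\G_F$ be a smooth connected Du Val curve of genus $g\geq 2$. Then
there is an embedding $\iota :\OO (\G \backslash \infty )\to A$ with the
following properties.
\begin{enumerate}
\item If $u$ has a pole of order $k$ at $\infty$ then, for every
admissible degree function, the leading term of $\iota (u)$ is a nonzero
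scalar multiple of $\overline H^k$.
\item If the symbol of $H$ is not a proper power in $\C [x,\xi ]$ then
the image of $\iota$ is a realization of $(\G ,\infty )$ of rank
$\ord H$.
\end{enumerate}
\end{theorem}

{\it Proof}. {\it Step 1. The element $\varphi (F)$ has degree at most
one in $\alpha$.}

In the chart $\alpha_1\neq 0$ of $S$, the ideal of $o_\eta$ is generated
by $\alpha^{-1}$, $\eta^2q\alpha^{-2}-1$ and $\eta^3p\alpha^{-3}-1$. The
first of these is a local equation of $\D$. Hence
$\widetilde S\backslash \widetilde \D$ is the union of $\Spec R$ and
$\Spec R'$, where
$$R'=\C [\alpha^{-1},\; (\eta^2q-\alpha^2)\alpha^{-1},\;
(\eta^3p-\alpha^3)\alpha^{-2}],$$
and the two charts meet in $\Spec R[\alpha^{-1}]$. The curve $\G$ has
the equation $F=0$ in the first chart. In the second its equation is
$\alpha^{g-1}\cdot \alpha^{-g}F=\alpha^{-1}F=0$. In particular
$\alpha^{-1}F\in R'$.

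Extend $\varphi$ to a homomorphism $R[\alpha^{-1}]\to A[\alpha^{\pm 1}]$.
As polynomials in $\alpha$, the elements $Q$ and $P$ have the top terms
$\eta^{-2}\alpha^2$ and $\eta^{-3}\alpha^3$. So
$\varphi (R')\subseteq A[\alpha^{-1}]$, and $\varphi (F)=a\alpha +b$ for
some $a,b\in A$.

{\it Step 2. The field $\C (\G )$ embeds in the division ring of
fractions $D_1$ of $A_1$.}

Take an admissible degree function, put $d=\deg H$, and extend it to
$A_1[\alpha ]$ by $\deg \alpha =d$. The leading terms of $Q$ and $P$ are
$l^2$ and $l^3$, where $l=(\alpha -\overline H)/\eta$. By (\ref{top}),
the leading term of $\varphi (F)$ is
$c\,\overline H^{g-1}(g\alpha -(g-1)\overline H)$. Hence $a\neq 0$, and
the element $r=-a^{-1}b\in D_1$ satisfies
\begin{equation}\label{r}
\deg \bigl( r-\tfrac{g-1}gH\bigr) <d.
\end{equation}

For $f\in R$, let $\iota (f)$ be the unique element of $D_1$ congruent
to $\varphi (f)$ modulo the left ideal $D_1[\alpha ]\varphi (F)$. This
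ideal is stable under right multiplication by $\varphi (R)$, because $R$
is commutative. Therefore
$$\varphi (f)\varphi (f')\equiv \iota (f)\varphi (f')\equiv
\iota (f)\iota (f').$$
So $\iota$ is a homomorphism $R/(F)\to D_1$. The ring $R/(F)$ is a
domain of dimension one, and $\iota (\alpha )=r$ is transcendental over
$\C$ by (\ref{r}). So $\iota$ is injective and extends to $\C (\G )$. It
does not depend on the degree function.

{\it Step 3. The image of $\OO (\G \backslash \infty )$ lies in $A$.}

A function $u\in \OO (\G \backslash \infty )$ is represented in the two
charts by elements $f\in R$ and $f'\in R'$ with
$f-f'\in R[\alpha^{-1}]F$. Write
$$\varphi (f)-\varphi (f')=(w_++w_-)\varphi (F),\qquad
w_+\in A[\alpha ],\quad w_-\in \alpha^{-1}A[\alpha^{-1}].$$
By Step 1, the element
$$\varphi (f)-w_+\varphi (F)=\varphi (f')+w_-\varphi (F)$$
lies in $A[\alpha ]\cap A[\alpha^{-1}]=A$. This element is $\iota (u)$.

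{\it Step 4. Leading terms.}

By (\ref{r}), $-\deg \circ \,\iota$ is a nontrivial valuation of
$\C (\G )$. It is not centred at a point of $\G \backslash \infty$,
since a nonzero element of $\OO (\G \backslash \infty )$ vanishing at
that point would give an element of $A_1$ of negative degree. So it is
centred at $\infty$. The function $\alpha$ has a simple pole there,
because $\G$ is transversal to $\widetilde \D$ and
$(1-g)\eta \neq 0,\eta$. If $u$ has a pole of order $k$ then
$u\alpha^{-k}$ takes a nonzero value at $\infty$. Now statement 1
follows from (\ref{r}).

{\it Step 5. Maximality.}

Use the order as the degree function. Let $C$ be the image of $\iota$,
let $L\in C\backslash \C$, and let $C'$ be the centralizer of $L$ in
$A_1$. Take $0\neq Z\in C'$, of order $n$. By statement 1, the Poisson
bracket of $\overline Z$ and $\overline H$ is zero. Hence
$\overline Z^d$ is a scalar multiple of $\overline H^n$. Since
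$\overline H$ is not a proper power, $d$ divides $n$ and
$\overline Z\in \C \overline H^{n/d}$.

The algebra $C$ contains an element with symbol $\overline H^k$ for
every $k\geq 2g$. So $C$ has rank $d$, and $\dim C'/C<\infty$. It follows
that $f(L)Z\in C$ for some nonzero polynomial $f$. Thus $Z$ lies in the
field of fractions of $C$. It is integral over $C$, because
$C[Z]\subseteq C'$ is a finite $C$-module. As $C$ is integrally closed,
$Z\in C$. $\Box$

{\it Example}. Dixmier's triple is $H=\der^2-x^3$, $U=x$, $V=\der$, with
$\eta =1$. Its surface is $p^2=q^3+\alpha$. Take $g=2$ and
$F=\alpha^2-q$, so that $\varphi (F)=2H\alpha -H^2+2x$. The functions
$u=p-\alpha^3$ and $u\alpha$ are regular away from $\infty$. Division
gives $\iota (u)=-L/4$ and $\iota (u\alpha )=-M/8$, where
$$L=H^3-6xH,\qquad M=(H^2-6x)(H^2-2x).$$
These operators commute and satisfy $M^3=L^4-8LM$.

\section{Brill--Noether General Spectral Curves of Arbitrary
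Genus}\label{Mathieu}

Let $\L =\C [\eta ]$, and adjoin to $\L [e^{\pm \tau}]$ an element $\xi$
with $\xi f=f\xi +\eta \,df/d\tau$. Let $\CA$ be the subalgebra fixed by
$\tau \mapsto -\tau$, $\xi \mapsto -\xi$. Put
$$y=\cosh \tau ,\qquad H=\xi^2+y,\qquad
U=-y+\tfrac13H-\tfrac1{12}\eta^2,\qquad
V=-(\sinh \tau )\xi -\tfrac12\eta y.$$

\begin{lemma}\label{Mtriple}
The elements $H,U,V$ form a Weierstrass triple. For $\eta =0$, the cubic
$p^2=q^3+g_2(\alpha )q+g_3(\alpha )$ is smooth whenever
$\alpha \neq \pm 1$.
\end{lemma}

{\it Proof}. We have $[\xi^2,y]=-2\eta V$, and
$$[\xi^2,[\xi^2,y]]=\eta^2(2\xi^2y+2y\xi^2-\eta^2y),\qquad
[y,[\xi^2,y]]=-2\eta^2(y^2-1).$$
These identities give the first two relations of (\ref{W}), with
$G(H)=-1-3(\frac13H-\frac1{12}\eta^2)^2$.

The elements $y^i(\sinh \tau )^\e \xi^{2j+\e}$ form a $\L$-basis of
$\CA$. Give them the degree $2i+3\e +2j$. This defines a filtration, and
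$\gr \CA$ is the commutative $\L$-algebra on generators
$\overline H,\overline U,\overline V$ of degrees $2,2,3$ with the single
relation
$$\overline V^2=(\overline U-\tfrac13\overline H)^2
(\overline U+\tfrac23\overline H).$$
So the monomials $U^iV^\e H^j$ form a basis. The element
$\eta^{-1}[U,V]\in \CA$ has degree $\leq 4$. The element $V^2-U^3$ has
degree $\leq 6$ and does not involve the monomial $U^3$. This gives the
last two relations of (\ref{W}). Finally,
$V^2\equiv (y^2-1)(H-y)$ modulo $\eta$, and Proposition \ref{pencil}
gives the last statement. $\Box$

{\bf Proof of Theorem \ref{BN}}.

The triple defines a curve $\eta \mapsto (g_2,g_3,\eta )$ in $\CT$. By
Lemma \ref{Mtriple}, there are points of $\CB_0$ over its point
$\eta =0$. By Lemma \ref{flag}, for some small $\eta \neq 0$ there is a
smooth Brill--Noether general Du Val curve $\G$ of genus $g$. Fix this
$\eta$ and this $\G$.

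For $n\geq 1$, the substitution $x=\cosh (\tau /n)$ defines a
homomorphism $\CA \to A_1$ with
$$y\mapsto T_n(x),\qquad
\xi^2\mapsto \eta^2n^{-2}\bigl( (x^2-1)\der^2+x\der \bigr) ,$$
where $T_n$ is the Chebyshev polynomial. The order is admissible, and
the symbol of $H$ is not a proper power. So Theorem \ref{transfer} gives
a realization $C_n$ of $(\G ,\infty )$ of rank $2$.

Let $\sigma \in \Aut (A_1)$, and let $\deg Z$ be the total degree of
$\sigma (Z)$ in $x$ and $\der$. Put $a=\deg x$, $b=\deg \der$ and
$d=\deg H$. The two summands of $H$ have degrees $2a+2b$ and $na$. If
$na>2a+2b$ then $d=na$. In any case $[H,x]$ is a nonzero multiple of
$2(x^2-1)\der +x$, so that
$$2a+b=\deg [H,x]\leq d+a-2.$$
Thus $d\geq a+b+2$. It follows that always $d>na/2$. Since
$\deg U\leq \max \{ na,d\} <2d$, the function $\deg$ is admissible.

By Theorem \ref{transfer}.(1), every non-scalar element of
$\sigma (C_n)$ has total degree at least $d>n/2$. This holds for all
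$\sigma$. So each orbit contains $C_n$ for only finitely many $n$.
$\Box$

\section{Triples of Type $E_8$, and the General Curve of Genus at Most
Five}\label{E8}

Consider the points $x_1=0$, $x_2=1$, $x_3=\infty$ of $\PP^1$, with
local rings $\OO_i$ and local parameters $u_1=x$, $u_2=x-1$, $u_3=1/x$.
Put $(m_1,m_2,m_3)=(2,3,5)$. Let $\L =\C [\eta ,b_{ij}]$, where
$1\leq i\leq 3$, $1\leq j\leq m_i$ and $b_{11}=b_{21}=0$. So there are
eight variables $b_{ij}$. Let $\CD$ be the algebra obtained by adjoining
to $\L \otimes \C (x)$ an element $\xi$ with $\xi f=f\xi +\eta \,df/dx$.
It is graded, with $\eta$, $b_{ij}$ and $\xi$ of degree $1$. It is also
filtered by the {\em order} in $\xi$. Put
$$\theta_1=x\xi ,\qquad \theta_2=(x-1)\xi ,\qquad \theta_3=-x\xi ,\qquad
v_i=u_i^{-1}\prod_{j=1}^{m_i}(\theta_i-b_{ij}).$$

Let $\CD_i$ be the $\L$-subalgebra generated by $\OO_i$, $\theta_i$ and
$v_i$. We have $[\theta_i,\OO_i]\subseteq \eta \OO_i$ and
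$[\theta_i,v_i]=-\eta v_i$. Both $u_iv_i$ and $v_iu_i$ are monic
polynomials in $\theta_i$ of degree $m_i$. Hence $\CD_i$ is a free left
$\L \otimes \OO_i$-module with the basis
\begin{equation}\label{basis}
\theta_i^rv_i^n,\qquad 0\leq r<m_i,\quad n\geq 0.
\end{equation}
This basis has one element of each order $k=nm_i+r$. Its symbol, as a
section of the $k$-th power of the tangent bundle, vanishes at $x_i$ to
order $k-\lfloor k/m_i\rfloor$. The basis remains independent modulo
$\eta$, so $\CD_i\cap \eta \CD =\eta \CD_i$.

Let $\CA$ consist of the elements of $\CD_1\cap \CD_2\cap \CD_3$ whose
coefficients are regular away from $0,1,\infty$. It is a graded
subalgebra, and it is closed under $\eta^{-1}[\,\cdot \,,\cdot \,]$.
Since $b_{11}=b_{21}=0$, its elements have polynomial coefficients. So
each choice of numbers $b=(b_{ij})$ and $\eta =1$ gives a homomorphism
$\CA \to A_1$, $\xi \mapsto \der$.

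\begin{proposition}\label{E8triple}
The algebra $\CA$ has a Weierstrass triple of homogeneous elements
$H,U,V$ of degrees $6,10,15$, with the symbols
$$\overline H=x^3(x-1)^4\xi^6,\qquad \overline U=x^5(x-1)^7\xi^{10},
\qquad \overline V=x^8(x-1)^{10}\xi^{15}.$$
\end{proposition}

{\it Proof}. The local conditions that define $\CA$ give a sheaf $\CF_k$
on $\PP^1$ of operators of order $\leq k$. By (\ref{basis}),
$$\CF_k/\CF_{k-1}\simeq \L \otimes \OO_{\PP^1}(d_k),\qquad
d_k=-k+\lfloor k/2\rfloor +\lfloor k/3\rfloor +\lfloor k/5\rfloor .$$
Each $k\geq 0$ can be written uniquely as $6j+10i+15\e +30n$ with
$0\leq j<5$ and $0\leq i<3$. Then $d_k=n$, and $n\geq -1$. Hence
$H^1(\CF_k)=0$ for all $k$, and every section of
$\L \otimes \OO (d_k)$ is the symbol of an element of $\CA$. The
displayed symbols are nonzero sections for $k=6,10,15$. They satisfy
$\overline V^2=\overline U^3+\overline H^5$. Also
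$\overline U^3/\overline H^5=x-1$, so the monomials
$\overline U^i\overline V^\e \overline H^j$ form a $\L$-basis of
$\gr \CA$. For the Poisson bracket
$\{ f,f'\} =f_\xi f'_x-f_xf'_\xi$ we have
$$\{ \overline H,\overline U\} =2\overline V,\qquad
\{ \overline H,\overline V\} =3\overline U^2,\qquad
\{ \overline U,\overline V\} =-5\overline H^4.$$

Choose homogeneous $H,U\in \CA$ with the given symbols, and put
$V=[H,U]/(2\eta )$. The monomials $U^iV^\e H^j$ form a basis of $\CA$.
The element $Y=\eta^{-1}[U,V]$ has order $24$, and $V^2-U^3$ has the
symbol $\overline H^5$. This gives the last two relations of (\ref{W}).

The element $\eta^{-1}[H,V]-3U^2$ has order $\leq 19$. So it is a
$\L$-combination of $1$, $H$, $H^2$, $H^3$, $U$, $UH$ and $V$. Replacing
$U$ by $U+cH+c'$, with suitable homogeneous $c,c'\in \L$, we remove the
terms $UH$ and $U$. Thus
$$[H,V]=\eta (3U^2+G(H)+eV),\qquad e\in \L .$$
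It remains to prove that $e=0$. The Jacobi identity gives
$[H,Y]=[U,G(H)]+e\eta Y$. Since $[H^n,U]=[H,\sum_{i+j=n-1}H^iUH^j]$, we
have $[G(H),U]=[H,Y']$ for some $Y'\in \CA$. So $Z=Y+Y'$ satisfies
$$[H,Z]=e\eta Y.$$
Suppose that $e\neq 0$. Then $[H,Z]$ has order $24$. After subtracting a
polynomial in $H$ from $Z$, we may assume that $\overline Z$ is not a
$\L$-multiple of a power of $\overline H$. Then
$\{ \overline H,\overline Z\} \neq 0$, and so $Z$ has order $19$. This
is impossible, because $d_{19}=-1$. $\Box$

Give $\alpha$ the degree $6$. The coefficients found in the proof of
Proposition \ref{pencil} are unique, so $g_2$ and $g_3$ are homogeneous
of degrees $20$ and $30$. The coefficient of $\alpha^5$ in $g_3$ is
therefore a number. It equals $1$, as
$\overline V^2=\overline U^3+\overline H^5$. Adding the same homogeneous
element of $\L$ to $H$ and to $\alpha$, we arrange that
$g_3=\alpha^5+O(\alpha^3)$.

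\begin{proposition}\label{onto}
All normalized data $(g_2,g_3,1)$ are obtained from this triple by
putting $\eta =1$ and choosing $b\in \C^8$.
\end{proposition}

{\it Proof}. The variable $\eta$, the four coefficients of $g_2$ and the
four remaining coefficients of $g_3$ are homogeneous elements of $\L$ of
positive degree. We show that their only common zero is the origin. Then
they define a finite map $\C^9\to \C^9$, which is necessarily
surjective.

At a common zero we have $\eta =0$. So $H,U,V$ are polynomials in $\xi$
over $\C (x)$, of degrees $6,10,15$, and $V^2=U^3+H^5$ by Proposition
\ref{pencil}. The polynomial $N=3HU_\xi -5UH_\xi$ has degree $\leq 14$,
and differentiation of the relation gives
$$N/V=(2HV_\xi -5VH_\xi )/U^2.$$
We claim that $N/V$ has no poles. Let $H,U,V$ have multiplicities
$h,u,v$ at a root of $V$ in an algebraic closure of $\C (x)$. If
$2v\leq 5h$ and $2v\leq 3u$ then $h+u>v$, so $N$ has multiplicity at
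least $v$. Otherwise $5h=3u<2v$. Then $h=3k$, $u=5k$ and $v\geq 7k+1$.
The right side has order at least $h+v-1-2u\geq 0$. This proves the
claim, and so $N=0$ for reasons of degree.

Thus $U^3/H^5$ does not depend on $\xi$. Hence $U^3=(x-1)H^5$ and
$V^2=xH^5$. So all the multiplicities of the roots of $H$ are divisible
by $6$, and
$$H=x^3(x-1)^4(\xi -r)^6,\qquad U=x^5(x-1)^7(\xi -r)^{10}$$
for some $r\in \C (x)$, which is regular away from $0,1,\infty$.

Fix $i$. Let $Z=H$ if $i=1,2$ and $Z=U$ if $i=3$. Then $Z$ has order
$nm_i$ for an integer $n$. Expand it in the basis (\ref{basis}). The
coefficient of $v_i^n$ is a unit of $\OO_i$. So $u_i^nZ$ is a polynomial
in $\theta_i$ over $\OO_i$, and modulo $u_i$ it is a nonzero multiple of
$\prod_j(\theta_i-b_{ij})^n$. On the other hand, $u_i^nZ$ is a unit
times $(\theta_i-\rho )^{nm_i}$, where $r\,dx=\rho \,du_i/u_i$. Hence
all the $b_{ij}$ are equal to the residue of $r\,dx$ at $x_i$. The
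residues at $0$ and $1$ are $b_{11}=b_{21}=0$. By the residue theorem,
so is the residue at $\infty$. Thus $b=0$. $\Box$

The next lemma shows that an orbit remembers $b$, up to countably many
possibilities.

\begin{lemma}\label{exponents}
Let $\eta =1$ and $b\in \C^8$. Let $L\in A_1$ be an element of the image
of $\CA$ whose symbol is a nonzero multiple of $\overline H^k$,
$k\geq 1$. Suppose that $L=\sigma (L_0)$, where $\sigma \in \Aut (A_1)$
and the coefficients of $L_0$ lie in an algebraically closed subfield
$K\subseteq \C$. Then all $b_{ij}\in K$.
\end{lemma}

{\it Proof}. Put $\rho =b_{ij}$ and $u=u_i$. The space
$M=u^\rho \C [[u]]$ is stable under $\OO_i$, $\theta_i$ and $v_i$, and
hence under $L$. Write $L=\sum_{n\geq -e}u^nL_n(\theta_i)$ with
$L_{-e}\neq 0$. The symbol $\overline H$ is a unit times
$u^{-\lfloor 6/m_i\rfloor}\theta_i^6$, so $e>0$. For large $n$, the
operator $L$ maps $u^nM$ bijectively onto $u^{n-e}M$. The induced map
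$M/u^nM\to M/u^{n-e}M$ has a nonzero kernel. Therefore $L\psi =0$ for
some $0\neq \psi \in M$.

Suppose that $\rho \notin K$. Choose a derivation $\delta$ of $\C$ with
$\delta (K)=0$ and $\delta (\rho )=1$, and let it act on the
coefficients of elements of $A_1$. The derivation
$\delta -\sigma \delta \sigma^{-1}$ of $A_1$ is $\C$-linear. Every
$\C$-linear derivation of $A_1$ is inner \cite{Dix3}, so it equals
$\ad Z$ for some $Z\in A_1$. Since $\delta (L_0)=0$, we get
$\delta (L)=[Z,L]$.

Let $\delta$ act on $u^\rho \C ((u))[\log u]$ coefficientwise, with
$\delta (u^\rho )=u^\rho \log u$. This action commutes with $u$ and
$d/du$. So the operator $\nabla =\delta -Z$ commutes with $L$. Hence,
for every $n\geq 0$,
$$\nabla^n\psi =\psi \,(\log u)^n+(\mbox{lower powers of }\log u)$$
is annihilated by $L$. These solutions are linearly independent over
$\C$. But there are at most $\ord L$ independent solutions, a
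contradiction. $\Box$

{\bf Proof of Theorem \ref{Main}}.

By Proposition \ref{dominant}, the general curve (the general pointed
curve, if $g\leq 4$) comes from a general point of $\CB$. By Lemma
\ref{many}, $(\G ,\infty )$ is a Du Val curve for a continuum of
normalized data. By Proposition \ref{onto}, these data come from a
continuum of different points $b\in \C^8$.

The order is admissible, since $10<2\cdot 6$. The symbol
$x^3(x-1)^4\xi^6$ is not a proper power. So Theorem \ref{transfer} gives
a realization $C_b$ of $(\G ,\infty )$ for each of these $b$. It lies in
the image of $\CA$, and its non-scalar elements have the symbols
required in Lemma \ref{exponents}.

Fix an orbit, a subalgebra in it, and a non-scalar element $L_0$ of this
subalgebra. The coefficients of $L_0$ lie in a countable algebraically
closed field $K$. If $C_b$ belongs to the orbit then $b\in K^8$, by
Lemma \ref{exponents}. Thus each orbit contains $C_b$ for at most
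countably many $b$, and there is a continuum of orbits. $\Box$

Up to the changes of coordinates (\ref{change}) and the scaling of $F$,
the curves of Section \ref{DV} depend on $g+8$ parameters. So they
cannot dominate $\CM_g$ for $g\geq 6$.

{\bf Question 1}. {\em Does the general curve of genus $g\geq 6$ have a
realization, for some choice of the point $\infty$?}

{\bf Question 2}. {\em Is there a smooth pointed curve with no
realization?}

{\bf Question 3}. {\em Is there a smooth pointed curve whose
realizations form a finite non-empty set of orbits?}

\begin{thebibliography}{99}

\bibitem{Ami} S. A. Amitsur, Commutative linear differential operators,
{\it Pacific J. Math.} {\bf 8} (1958), 1--10.

\bibitem{ABFS} E. Arbarello, A. Bruno, G. Farkas and G. Sacc\`a,
Explicit Brill--Noether--Petri general curves, {\it Comment. Math.
Helv.} {\bf 91} (2016), 477--491.

\bibitem{Ari} D. Arinkin, Orthogonality of natural sheaves on moduli
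stacks of $SL(2)$-bundles with connections on $\PP^1$ minus $4$ points,
{\it Selecta Math.} {\bf 7} (2001), 213--239.

\bibitem{Bav} V. V. Bavula, Dixmier's Problem 6 for the Weyl algebra
(the generic type problem), arXiv preprint, February 2004.

\bibitem{CBH} W. Crawley-Boevey and M. Holland, Noncommutative
deformations of Kleinian singularities, {\it Duke Math. J.} {\bf 92}
(1998), 605--635.

\bibitem{DM} V. N. Davletshina and A. E. Mironov, On commuting ordinary
differential operators with polynomial coefficients corresponding to
spectral curves of genus two, {\it Bull. Korean Math. Soc.} {\bf 54}
(2017), 1669--1675.

\bibitem{Dix3} J. Dixmier, Repr\'esentations irr\'eductibles des
alg\`ebres de Lie r\'esolubles, {\it J. Math. Pures Appl.} {\bf 45}
(1966), 1--66.

\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, {\it Bull. Soc.
Math. France} {\bf 96} (1968), 209--242.

\bibitem{EH} D. Eisenbud and J. Harris, Limit linear series: basic
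theory, {\it Invent. Math.} {\bf 85} (1986), 337--371.

\bibitem{Eti} P. Etingof, Cherednik and Hecke algebras of varieties with
a finite group action, {\it Mosc. Math. J.} {\bf 17} (2017), 635--666.

\bibitem{FT} G. Farkas and N. Tarasca, Du Val curves and the pointed
Brill--Noether theorem, {\it Selecta Math.} {\bf 23} (2017), 2243--2259.

\bibitem{GZ} J. Guo and A. B. Zheglov, On some questions around Berest's
conjecture, {\it Math. Notes} {\bf 116} (2024).

\bibitem{Ivl} M. Ivlev, On commuting differential operators of rank $2$
corresponding to trigonal spectral curves of genus $3$, preprint.

\bibitem{ML} L. Makar-Limanov, Centralizers of rank one in the first
Weyl algebra, {\it SIGMA} {\bf 17} (2021), Paper 052.

\bibitem{Mir} A. E. Mironov, Self-adjoint commuting ordinary
differential operators, {\it Invent. Math.} {\bf 197} (2014), 417--431.

\bibitem{MZ} A. E. Mironov and A. B. Zheglov, Commuting ordinary
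differential operators with polynomial coefficients and automorphisms of
the first Weyl algebra, {\it Int. Math. Res. Not.} (2016), no. 10,
2974--2993.

\bibitem{Mok} O. I. Mokhov, Commuting ordinary differential operators of
arbitrary genus and arbitrary rank with polynomial coefficients, {\it
Amer. Math. Soc. Transl. Ser. 2} {\bf 234} (2014), 323--336.

\bibitem{Rai} E. M. Rains, The birational geometry of noncommutative
surfaces, arXiv:1907.11301.

\end{thebibliography}
\end{document}
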